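\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb, mathtools, enumerate}

\newcommand \br{\mathbb{R}}
\newcommand \bc{\mathbb{C}}
\newcommand \<{\langle}
\renewcommand \>{\rangle}
\newcommand \Tr{\operatorname{Tr}}
\newcommand \Div{\operatorname{div}}
\newcommand \ad{\operatorname{ad}}
\newcommand \id{\operatorname{id}}
\newcommand \ve{\varepsilon}
\newcommand \cM{\mathcal{M}}
\newcommand \cK{\mathcal{K}}
\newcommand \fg{\mathfrak{g}}
\newcommand \fh{\mathfrak{h}}
\newcommand \fm{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{$H$-contact unit tangent bundles: natural metrics and arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C25, 53D10; Secondary 53C43, 53C50}
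\keywords{unit tangent bundle, $g$-natural metric, $H$-contact manifold, $2$-stein}


\begin{abstract}
Let $M$ be a pseudo-Riemannian manifold of dimension at least three, and equip the bundle of its unit vectors with any natural metric for which the fibres are nondegenerate. We prove that the geodesic flow is a harmonic vector field if and only if $M$ is $2$-stein. For Riemannian $M$, this extends a theorem of Nikolayevsky and Park from the standard contact metric structure to all $g$-natural ones. In Lorentzian signature the spacelike or the timelike vectors alone suffice. In neutral signature they do not, and we find all the counterexamples of dimension four.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

A unit vector field $V$ on a pseudo-Riemannian manifold is called \emph{harmonic} if it is critical for the functional $\int \<\nabla V,\nabla V\>$ under compactly supported variations through unit vector fields. Equivalently, $\Tr \nabla^2 V$ is proportional to $V$ \cite{Wood}. A contact metric manifold with a harmonic Reeb field is called \emph{$H$-contact} \cite{Per}.

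The basic example of a Reeb field is the geodesic flow on the unit tangent bundle of a Riemannian manifold $M$. For the standard contact metric structure, Boeckx and Vanhecke \cite{BV} proved that it is harmonic when $M$ is two-point homogeneous, and Calvaruso and Perrone \cite{CP1} expressed its harmonicity through the curvature of $M$. Chun, Park and Sekigawa showed that harmonicity is equivalent to $M$ being $2$-stein when $M$ is Einstein \cite{CPS1} or four-dimensional \cite{CPS2}. Nikolayevsky and Park \cite{NP} removed both assumptions. Here $(M,g)$ is \emph{$2$-stein} if the Jacobi operators $R_X=R(\cdot,X)X$ satisfy
\begin{equation*}
\Tr R_X=f_1\, q(X), \qquad \Tr R_X^2=f_2\, q(X)^2, \qquad \text{where } q(X)=\<X,X\>=g(X,X),
\end{equation*}
for some functions $f_1,f_2$ on $M$.

The standard structure is one member of a three-parameter family of \emph{$g$-natural} contact metric structures \cite{AC}. All of them are $H$-contact over a two-point homogeneous space \cite{ACP}, and the $2$-stein criterion was extended to the subfamily of Kaluza--Klein type over an Einstein base in \cite{CP2}. Natural metrics are also studied in indefinite signature, where they give rise to paracontact and contact pseudo-metric structures \cite{CM, AB}. We treat all these metrics at once.

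Let $(M,g)$ be a connected pseudo-Riemannian manifold of dimension $n\ge 3$. For $\ve=\pm1$ put $U_\ve M=\{u\in TM: q(u)=\ve\}$, and let $UM=U_1M\cup U_{-1}M$. For Riemannian $M$ this is the unit tangent sphere bundle $T_1M$. A \emph{natural metric} on $UM$ or on $U_\ve M$ is given, in terms of the horizontal and vertical lifts to $u$, by
\begin{equation}\label{eq:G}
\begin{gathered}
G(X^h,X'^h)=c\<X,X'\>+d\<X,u\>\<X',u\>,\\
G(X^h,Y^v)=b\<X,Y\>,\qquad G(Y^v,Y'^v)=a\<Y,Y'\>, \qquad Y,Y'\perp u,
\end{gathered}
\end{equation}
where $a,b,c,d$ are real constants with $ac-b^2\ne0$ and $c+dq(u)\neq0$ (our $c$ is denoted $a+c$ in \cite{AC,CM,AB}). The Sasaki metric has $a=c=1$, $b=d=0$; Kaluza--Klein type means $b=0$; and the fibres are nondegenerate exactly when $a\ne0$. We say that \emph{the geodesic flow is harmonic} if the unit vector field proportional to $\zeta=u^h$ is harmonic. We prove the following.

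\begin{theorem}\label{t:main}
Let $(M,g)$ have dimension $n\ge3$ and arbitrary signature, and let $G$ be any natural metric on $UM$.
\begin{enumerate}[{\rm (a)}]
\item If $a\ne0$, the geodesic flow is harmonic if and only if $M$ is $2$-stein.
\item If $a=0$, the geodesic flow is harmonic if and only if $M$ is Einstein.
\end{enumerate}
\end{theorem}

The metric of a $g$-natural contact metric structure has $a>0$, and its Reeb field is a constant multiple of $\zeta$. Hence we obtain:

\begin{corollary*}
Let $M$ be a Riemannian manifold of dimension at least three. Any given $g$-natural contact metric structure on $T_1M$ is $H$-contact if and only if $M$ is $2$-stein.
\end{corollary*}

When $g$ is indefinite, $UM$ has a spacelike and a timelike part, and one can ask whether one of them is enough.

\begin{theorem}\label{t:one}
Theorem~\ref{t:main} remains true with $UM$ replaced by a single nonempty bundle $U_\ve M$ in each of the following cases:
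\begin{enumerate}[{\rm (a)}]
\item $b\ne0$;
\item $g$ is definite or Lorentzian;
\item $M$ is locally symmetric and its signature is not neutral.
\end{enumerate}
\end{theorem}

In general one part is not enough, even for the Sasaki metric. For real $\kappa\ne0$ put $k=\frac{\kappa}{2}(1+\mathrm{i})$ and consider the complex sphere
\begin{equation*}
\Sigma^m_\kappa=\Big\{z\in\bc^{m+1}:\sum\nolimits_j z_j^2=k^{-1}\Big\}\quad\text{with the metric}\quad g=\operatorname{Re}\sum\nolimits_j dz_j^2.
\end{equation*}
It is a symmetric space of signature $(m,m)$.

\begin{theorem}\label{t:neutral}
Let $G$ be a natural metric on $U_\ve M$ with $b=0$, and put $\kappa=2\ve c/a$.
\begin{enumerate}[{\rm (a)}]
\item If $M=\Sigma^m_\kappa$ with $m\ge2$, the geodesic flow on $U_\ve M$ is harmonic, but $M$ is not Einstein.
\item If $n=4$, the geodesic flow on $U_\ve M$ is harmonic if and only if $M$ is $2$-stein or locally isometric to $\Sigma^2_\kappa$.
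\end{enumerate}
\end{theorem}

As $\Sigma^3_\kappa$ is $\mathrm{SL}(2,\bc)$ with a bi-invariant metric, its quotients by cocompact lattices are closed counterexamples. We leave one case undecided: whether a single bundle $U_\ve M$ suffices when $b=0$, the signature is $(r,s)$ with $r\neq s$ and $r,s\ge2$, and $M$ is not locally symmetric.

\smallskip

In Section~\ref{s:prelim} we derive the harmonicity equations, and in Section~\ref{s:proof} we prove Theorem~\ref{t:main} and Theorem~\ref{t:one}(a, b). When $g$ and $G$ are Riemannian and $b=0$, the equations are, after rescaling, those solved in \cite{NP}. We follow the strategy of that paper, but replace its algebraic core by Proposition~\ref{p:act}, which has a weaker hypothesis, a short proof, and needs no separate treatment of low dimensions. Section~\ref{s:neutral} contains the proofs of Theorem~\ref{t:one}(c) and Theorem~\ref{t:neutral}. We work in the smooth category throughout.

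\section{Natural metrics on the unit tangent bundle}
\label{s:prelim}

Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, $R(X,Y,Z,W)=\<R(X,Y)Z,W\>$, and $\rho(X,X)=\Tr R_X=\<QX,X\>$. The Ricci tensor $\rho$ is \emph{Codazzi} if $\nabla\rho$ is totally symmetric.

Consider the vector bundle over $U_\ve M$ with fibre $u^\perp$. It carries the metric connection $D$ obtained by projecting the pull-back of $\nabla$, and the self-adjoint endomorphism $S=R_u$. The tangent space of $U_\ve M$ is the $G$-orthogonal sum of $\br\zeta$ and $(u^\perp)^h\oplus(u^\perp)^v$. For sections $X,Y$ of $u^\perp$, the standard formulas for the brackets of lifts read
\begin{equation}\label{eq:br}
\begin{aligned}
[X^h,Y^h]&=(D_{X^h}Y-D_{Y^h}X)^h-(R(X,Y)u)^v, & [\zeta,X^h]&=(D_\zeta X)^h+(SX)^v,\\
[X^v,Y^h]&=(D_{X^v}Y)^h-(D_{Y^h}X)^v-\ve\<X,Y\>\zeta, & [\zeta,X^v]&=(D_\zeta X)^v-X^h,\\
[X^v,Y^v]&=(D_{X^v}Y-D_{Y^v}X)^v.
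\end{aligned}
\end{equation}
Put $\Delta=ac-b^2$, $\gamma=ac-2b^2$ and $C(u,Y)=(\nabla_Y\rho)(u,u)-(\nabla_u\rho)(u,Y)$, and let $\partial_Y$ denote the derivative in $u$ in the direction $Y$. For the Sasaki metric over a Riemannian base, the next statement is \cite[Proposition~3.1]{CP1}.

\begin{proposition}\label{p:eq}
The geodesic flow on $(U_\ve M,G)$ is harmonic if and only if, for all $u\in U_\ve M$ and $Y\perp u$,
\begin{align}
a^2\,C(u,Y)+ab\,\rho(u,Y)&=0, \label{eq:v}\\
ab\,C(u,Y)-2\gamma\,\rho(u,Y)+\tfrac14a^2\,\partial_Y\Tr R_u^2&=0. \label{eq:h}
\end{align}
\end{proposition}

\begin{proof}
Fix a point of $U_\ve M$ and a local orthonormal frame $\{e_i\}$ of $u^\perp$ with $De_i=0$ at that point, and put $\epsilon_i=q(e_i)$. The Gram matrix of the frame $\{\zeta,e_i^h,e_i^v\}$ is constant.

Let $\omega=G(\zeta,\cdot)$ and $T=\mathcal{L}_\zeta G$, so that the covariant derivative of $\omega$ is $\frac12(T+d\omega)$. By \eqref{eq:br}, $d\omega(X^v,Y^h)=(c+\ve d)\<X,Y\>$, and the other components of $d\omega$ vanish. Thus $d\omega$ is a constant multiple of the sum of the area forms of the mutually orthogonal planes spanned by $e_i^h,e_i^v$, all of which have Gram determinant $\Delta$. It follows that $*d\omega$ is a constant multiple of $\omega\wedge(d\omega)^{n-2}$, so the divergence of $d\omega$ is a multiple of $*(d\omega)^{n-1}$, and hence of $\omega$. Therefore the geodesic flow is harmonic if and only if $(\Div T)(W)=0$ for all $W\perp\zeta$.

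By \eqref{eq:br} we have $T(\zeta,\cdot)=0$ and, for $X,Y\perp u$,
\begin{equation*}
T(X^h,Y^h)=-2b\<SX,Y\>,\quad T(X^h,Y^v)=\<(c-aS)X,Y\>,\quad T(X^v,Y^v)=2b\<X,Y\>.
\end{equation*}
The corresponding $G$-self-adjoint operator $\hat T$ is given by $\hat T\zeta=0$ and
\begin{equation}\label{eq:That}
\begin{aligned}
\Delta\,\hat TY^h&=-b\,((c+aS)Y)^h+((c^2-\gamma S)Y)^v,\\
\Delta\,\hat TY^v&=((\gamma-a^2S)Y)^h+b\,((c+aS)Y)^v.
\end{aligned}
\end{equation}
For a vector field $W$, let $\ad_W$ be the endomorphism sending each vector $F$ of our frame to $[W,F]$. It differs from minus the covariant derivative of $W$ by a skew-adjoint operator, so
\begin{equation*}
\Div W=-\Tr\ad_W,\qquad (\Div T)(W)=\Div(\hat TW)+\Tr(\hat T\ad_W).
\end{equation*}
In particular, $\Div Z^h=\sum_i\epsilon_i\<D_{e_i^h}Z,e_i\>$ and $\Div Z^v=\sum_i\epsilon_i\<D_{e_i^v}Z,e_i\>$ for any section $Z$ of $u^\perp$.

Extend $Y$ so that $DY=0$ at the chosen point. There we have $\Div Y^h=\Div Y^v=0$ and
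\begin{align*}
\Div(SY)^h&=\sum\nolimits_i\epsilon_i(\nabla_{e_i}R)(Y,u,u,e_i)=C(u,Y),\\
\Div(SY)^v&=\sum\nolimits_i\epsilon_i\big(R(Y,e_i,u,e_i)+R(Y,u,e_i,e_i)\big)=-\rho(u,Y),
\end{align*}
where the first line uses the contracted Bianchi identity. By \eqref{eq:br} and \eqref{eq:That}, $\Tr(\hat T\ad_{Y^v})=0$ and
\begin{equation*}
\Delta\Tr(\hat T\ad_{Y^h})=\sum\nolimits_i\epsilon_i\<(\gamma-a^2S)R(e_i,Y)u,e_i\>=\gamma\rho(u,Y)-\tfrac14a^2\,\partial_Y\Tr R_u^2.
\end{equation*}
Collecting the terms, we find that $-\Delta(\Div T)(Y^v)$ and $-\Delta(\Div T)(Y^h)$ are the left-hand sides of \eqref{eq:v} and \eqref{eq:h} respectively.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

If $M$ is $2$-stein, then $f_1$ is constant by Schur's theorem, and every term of \eqref{eq:v} and \eqref{eq:h} vanishes. So the geodesic flow is harmonic for every natural metric. For the converse we separate the terms.

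\begin{lemma}\label{l:sep}
The geodesic flow on $(U_\ve M,G)$ is harmonic if and only if the following holds.
\begin{enumerate}[{\rm (a)}]
\item When $a=0$: $M$ is Einstein.
\item When $ab\ne0$: $M$ is $2$-stein.
\item When $b=0$: $\rho$ is Codazzi, and there is a function $H$ on $M$ such that
\begin{equation}\label{eq:star}
\Tr R_X^2=2\kappa\,q(X)\rho(X,X)+H\,q(X)^2
\end{equation}
for all $X$, where $\kappa=2\ve c/a\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $2\rho(u,Y)=\partial_Y\Tr R_u$, and that a form of degree $2l$ which is locally constant on $\{q=\ve\}$ is a multiple of $q^l$. If $a=0$, then $\gamma\ne0$ and the equations reduce to $\rho(u,Y)=0$, which gives (a).

Let $ab\ne0$. As $C(u,Y)$ is even in $u$ and $\rho(u,Y)$ is odd, both vanish by \eqref{eq:v}. Then \eqref{eq:h} gives $\partial_Y\Tr R_u^2=0$, which proves (b).

Let $b=0$. Equation \eqref{eq:h} says that $\Tr R_u^2-\frac{4c}{a}\Tr R_u$ is locally constant on the fibres, which is \eqref{eq:star}. Since $C(u,u)=0$, equation \eqref{eq:v} says that $C$ vanishes identically. This means that $(\nabla_X\rho)(Y,Z)-(\nabla_Y\rho)(X,Z)$ is totally skew-symmetric. Its cyclic sum is zero, so this happens exactly when it vanishes.
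\end{proof}

This proves Theorem~\ref{t:main}(b) and Theorem~\ref{t:one}(a). From now on $b=0$. Since an Einstein manifold satisfying \eqref{eq:star} is $2$-stein, it remains to show that $M$ is Einstein.

If $g$ is indefinite and the geodesic flow is harmonic on all of $UM$, then \eqref{eq:star} holds for both $\kappa$ and $-\kappa$, with possibly different functions $H$. Subtracting, we find that $M$ is Einstein. To finish the proofs of Theorem~\ref{t:main} and Theorem~\ref{t:one}(b), we must treat a single bundle $U_\ve M$ with $g$ Lorentzian or definite.

We extend all tensors complex-multilinearly, and use \eqref{eq:star} only through its consequence
\begin{equation}\label{eq:null}
\Tr R_X^2=0\quad\text{for all complex $X$ with } q(X)=0
\end{equation}
(compare \cite[Lemma~2.1]{GS}). For a null vector $X\ne0$, the operator $R_X$ annihilates $X$ and takes values in $X^\perp$. So the traces of its powers can be computed on $X^\perp/X$.

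The Lorentzian case now follows by an argument familiar from the theory of Osserman manifolds (see \cite{BBG}). If $X$ is real and null, the space $X^\perp/X$ is definite, so by \eqref{eq:null} the operator induced on it by $R_X$ is zero. Then $\rho(X,X)=0$ for all real null $X$, and $M$ is Einstein.

Let $g$ be definite. Changing its sign if necessary, we take it to be positive. By \cite[Theorem~1]{DS}, the eigenspaces $E_\lambda$ of a Codazzi tensor satisfy $R(E_\lambda,E_\mu)E_\nu=0$ whenever $\nu\notin\{\lambda,\mu\}$. If $M$ is not Einstein, choose a point near which $\rho$ has a constant number, at least two, of distinct eigenvalues. Let $V_1$ be one of the eigenspaces there, and let $V_2=V_1^\perp$. Then the following proposition contradicts \eqref{eq:null}.

\begin{proposition}\label{p:act}
Let $R$ be an algebraic curvature tensor on a Euclidean space of dimension $n\ge3$, which is the orthogonal sum of subspaces $V_1,V_2$ of dimensions $d_1,d_2\ge1$. Suppose that
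\begin{equation}\label{eq:split}
R(V_1,V_1)V_2=R(V_2,V_2)V_1=0.
\end{equation}
Let $\cM(R)$ be the mean of $\Tr R_{x+\mathrm{i}y}^2$ over unit vectors $x\in V_1$, $y\in V_2$. Then $\cM(R)\ge0$. If $\cM(R)=0$, then $R$ is Einstein, and has constant curvature unless $d_1=d_2=2$.
\end{proposition}

\begin{proof}
The idea of averaging over complex vectors to obtain a semidefinite form comes from \cite{NP}, where permutations of coordinates are used. We average over the group $\mathrm{O}(V_1)\times\mathrm{O}(V_2)$ instead. This isolates the only component of $R$ that contributes a negative term.

The letters $x$ and $y$ will denote vectors in $V_1$ and $V_2$ respectively. By \eqref{eq:split}, $R$ is determined by its restrictions to $V_1$ and $V_2$ and by the tensor $B(x,x';y,y')=R(x,y,y',x')$. By the Bianchi identity, $B\in S^2V_1\otimes S^2V_2$.

For unit $x,y$ and $X=x+\mathrm{i}y$, identify $X^\perp/X$ with the complexification of $(V_1\cap x^\perp)\oplus(V_2\cap y^\perp)$. The bilinear form of $R_X$ has diagonal blocks $A_1,A_2$ and off-diagonal block $-\mathrm{i}A_3$, where
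\begin{align*}
A_1(x',x'')&=R(x',x,x,x'')-B(x',x'';y,y),\\
A_2(y',y'')&=B(x,x;y',y'')-R(y',y,y,y''),\\
A_3(x',y')&=B(x,x';y,y').
\end{align*}
Therefore
\begin{equation}\label{eq:blocks}
\Tr R_X^2=|A_1|^2+|A_2|^2-2|A_3|^2.
\end{equation}

Let $g_j$ be the inner product on $V_j$, and write
\begin{equation*}
B=B^0+\beta_1\otimes g_2+g_1\otimes\beta_2+\lambda\, g_1\otimes g_2,
\end{equation*}
where $\beta_1,\beta_2$ are trace-free and $B^0$ is trace-free in both factors. Let $R^0$ be the curvature tensor satisfying \eqref{eq:split} which vanishes on $V_1$ and on $V_2$ and has mixed part $B^0$. It is Ricci-flat. The tensor $R'=R-R^0$ is a sum of terms each fixed by $\mathrm{O}(V_1)$ or by $\mathrm{O}(V_2)$, while $R^0$ averages to zero over either group. The quadratic form $\cM$ is invariant under both groups, so
\begin{equation*}
\cM(R)=\cM(R^0)+\cM(R').
\end{equation*}

If $d_1=1$ or $d_2=1$, then $B^0=0$. Suppose $d_1,d_2\ge2$. For a trace-free symmetric form $\beta$ on $\br^l$, the means of $\beta(x,x)^2$ and $|\beta(x,\cdot)|^2$ over the unit sphere are $\frac{2}{l(l+2)}|\beta|^2$ and $\frac1l|\beta|^2$. So the mean square norms of the components of $\beta$ on $x\otimes x$, $x\otimes x^\perp$ and $x^\perp\otimes x^\perp$ are $|\beta|^2$ times
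\begin{equation*}
\frac{2}{l(l+2)},\qquad\frac1{l+2},\qquad\frac{l^2-2}{l(l+2)}
\end{equation*}
respectively. Applying this to each factor of $B^0$, we get from \eqref{eq:blocks}
\begin{equation*}
\cM(R^0)=\frac{2(d_1^2+d_2^2-d_1d_2-4)}{d_1d_2(d_1+2)(d_2+2)}\,|B^0|^2.
\end{equation*}
The coefficient is positive, except for $d_1=d_2=2$, when it is zero.

For $R'$ the block $A_3$ vanishes. So $\cM(R')\ge0$, and equality forces $A_1=A_2=0$ for all $x,y$. Assume equality. As $n\ge3$, we can suppose $d_1\ge2$. Then for orthonormal $x,x'$ and unit $y$,
\begin{equation*}
R(x',x,x,x')=\beta_1(x',x')+\beta_2(y,y)+\lambda.
\end{equation*}
The left-hand side does not depend on $y$, so $\beta_2=0$. It is symmetric in $x,x'$, so all eigenvalues of $\beta_1$ are equal, and $\beta_1=0$. Hence $R$ has constant curvature $\lambda$ on $V_1$, and by $A_2=0$, also on $V_2$ if $d_2\ge2$. Thus $R'$ has constant curvature, and all the claims follow.
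\end{proof}

\section{Proofs of Theorem~\ref{t:one}(c) and Theorem~\ref{t:neutral}}
\label{s:neutral}

By Lemma~\ref{l:sep}, we have to study non-Einstein manifolds which have a Codazzi Ricci tensor and satisfy \eqref{eq:star} with a constant $\kappa\ne0$. We call them \emph{exceptional}.

\begin{proof}[Proof of Theorem~\ref{t:neutral}(a)]
The holomorphic metric $h=\sum_j dz_j^2$ on $\Sigma^m_\kappa$ has constant curvature $k$, and has the same Levi-Civita connection as $g=\operatorname{Re}h$. So $\nabla R=0$, and $R_XY=k(h(X,X)Y-h(X,Y)X)$. Write $h(X,X)=w=s+\mathrm{i}t$, so that $q(X)=s$. Taking real traces we get
\begin{align*}
\rho(X,X)&=2(m-1)\operatorname{Re}(kw)=(m-1)\kappa(s-t),\\
\Tr R_X^2&=2(m-1)\operatorname{Re}(k^2w^2)=-2(m-1)\kappa^2st.
\end{align*}
Thus $g$ is not Einstein, and \eqref{eq:star} holds with $H=-2(m-1)\kappa^2$.
\end{proof}

Both remaining proofs use the next lemma. For the general structure of metrics with parallel Ricci tensor see \cite{BB}.

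\begin{lemma}\label{l:par}
Let $M$ be exceptional with $\nabla\rho=0$. Then $Q$ is diagonalisable over $\bc$ and has exactly two eigenvalues $\rho_1,\rho_2$. The tensor $R$ is the direct sum of its restrictions to the eigenspaces $V_1,V_2$. On $V_j$ we have $\Tr R_X^2=H_j\,q(X)^2$, where $H_j=2\kappa\rho_j+H$ and $H_1=-H_2\ne0$.
\end{lemma}

\begin{proof}
Let $N$ be a polynomial in $Q$. It is self-adjoint and commutes with all the operators $R(X,Y)$. So $R(X,Y,Z,NW)$ is an algebraic curvature tensor, and its symmetries give
\begin{equation}\label{eq:lin}
R(NX,Y)Z=R(X,NY)Z=R(X,Y)NZ=NR(X,Y)Z.
\end{equation}
If $Q$ is not diagonalisable, we can choose $N\ne0$ with $N^2=0$. For $X_t=X+tNX$ we then have $R_{X_t}=(\id+2tN)R_X$, so $\Tr R_{X_t}$ and $\Tr R_{X_t}^2$ do not depend on $t$. But $q(X_t)=q(X)+2t\<NX,X\>$. Taking $X$ with $\<NX,X\>\neq0$, we get from \eqref{eq:star} that $H=0$ and $\rho(X,X)=0$. As such $X$ are dense, $\rho=0$, a contradiction.

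By \eqref{eq:lin} for the spectral projections, $R$ splits along the eigenspaces $V_j$. Equation \eqref{eq:star} on $V_j$ gives the formula for $H_j$, so the $H_j$ are pairwise distinct. Taking a null vector $X_i+X_j$ with $X_i\in V_i$, $X_j\in V_j$, $q(X_i)=1$ and $i\ne j$, we get $H_i+H_j=0$. Hence there are exactly two eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}(c)]
Let $M$ be locally symmetric and exceptional. If $\rho_1,\rho_2$ are not real, then $Q$ is a real linear combination of $\id$ and a self-adjoint operator $I$ with $I^2=-\id$. Then $q(IX)=-q(X)$, and the signature is neutral.

Suppose that $\rho_1,\rho_2$ are real, with $H_1<0$, say. Let $\fg=\fh\oplus\fm$ be the transvection algebra of the real factor $\fm=V_1$, so that $\fh=[\fm,\fm]$ acts faithfully on $\fm$. For $X\in\fm$ we have $\Tr\ad_X^4=2H_1q(X)^2$, and the Killing form $\cK$ equals $-2\rho_1g$ on $\fm$. Moreover $\cK(\fh,\fm)=0$, and $\cK(A,[X,Y])=\cK([A,X],Y)$ for $A\in\fh$ and $X,Y\in\fm$.

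If $\rho_1\ne0$, it follows that $\fg$ is semisimple. It has a Cartan involution preserving $\fm$ \cite{Ber}. An eigenvector $X\in\fm$ of this involution is non-null, and the eigenvalues of $\ad_X$ are all real or all imaginary. So $H_1\ge0$, a contradiction.

If $\rho_1=0$, then $\cK=0$ and $\fg$ is solvable. As $R\ne0$ on $\fm$, there is a nonzero $Z\in[\fh,\fm]$. By Lie's theorem, $\Tr\ad_{X+tZ}^4=2H_1q(X+tZ)^2$ does not depend on $t$, for any $X\in\fm$. So $H_1=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:neutral}(b)]
Let $M$ be exceptional of dimension four. By Theorem~\ref{t:one}(b) its signature is $(2,2)$. We work locally in the complexified tangent bundle, near a point where the trace-free part $Q_0$ of $Q$ is nonzero.

Define the curvature operator by $\<\hat R(X\wedge Y),Z\wedge W\>=R(X,Y,W,Z)$. With respect to $\Lambda^2=\Lambda^+\oplus\Lambda^-$ we have
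\begin{equation*}
\hat R=\sigma\id+W^++W^-+E+E^*,
\end{equation*}
where $12\sigma$ is the scalar curvature, $W^\pm$ are trace-free, and $E:\Lambda^-\to\Lambda^+$ represents $Q_0$. Since $\rho$ is Codazzi, $\sigma$ is constant and $\Div W^\pm=0$ (see \cite[Chapter~16]{Bes}). We view bivectors as skew-adjoint operators via $\<\phi X,Y\>=\<\phi,X\wedge Y\>$. Elements $\phi_\pm\in\Lambda^\pm$ commute with each other and satisfy $\phi_\pm^2=-\frac12\<\phi_\pm,\phi_\pm\>\id$.

We first determine $\hat R$. Any two nonzero null elements $\omega_\pm\in\Lambda^\pm$ can be written as $X\wedge m_\pm$, where $X$ is null and $m_\pm$ represent the two null directions of $X^\perp/X$. Computing $\Tr R_X^2$ in the basis $m_\pm$, we get from \eqref{eq:null}
\begin{equation*}
\<E\omega_-,\omega_+\>^2=-\<W^+\omega_+,\omega_+\>\<W^-\omega_-,\omega_-\>.
\end{equation*}
Parametrise each of the two null cones quadratically by $\bc^2$. By unique factorisation, the nonzero polynomial $\<E\omega_-,\omega_+\>$ is a product of two binary quadratic forms, one in each set of variables, and the two factors on the right are proportional to their squares. So there are nonzero $\phi_\pm\in\Lambda^\pm$ with
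\begin{equation}\label{eq:EW}
E=\phi_+\otimes\phi_-,\qquad W^\pm=\pm\big(\phi_\pm\otimes\phi_\pm-\tfrac13s_\pm\id\big),\qquad s_\pm=\<\phi_\pm,\phi_\pm\>.
\end{equation}
They are unique up to a common sign, and can be chosen smooth locally.

For $q(X)=1$, put $y_\pm=\phi_\pm X$, $t=\<y_+,y_-\>$ and $\delta=\frac12(s_+-s_-)$. Then $q(y_\pm)=\frac12s_\pm$, and on $X^\perp$,
\begin{equation*}
R_X=y_+\otimes y_+-y_-\otimes y_-+y_+\otimes y_-+y_-\otimes y_++(\sigma-\tfrac13\delta)\id.
\end{equation*}
Hence $\Tr R_X=3\sigma+2t$, while $\Tr R_X^2$ equals $4(\sigma+\frac23\delta)t$ plus a term independent of $X$. As $t$ is not constant in $X$, comparison with \eqref{eq:star} gives
\begin{equation}\label{eq:s}
Q_0=-2\phi_+\phi_-,\qquad Q_0^2=s_+s_-\id,\qquad s_+-s_-=3(\kappa-\sigma).
\end{equation}
Shrinking the open set under consideration, we arrive at one of three cases.

\smallskip

\underline{Case 1. $s_+s_-$ is nowhere zero.} Then $Q_0$ has eigenvalues $\pm\mu\neq0$, with eigenbundles of rank two. For sections $X,Y$ of one eigenbundle, the component of the Codazzi equation in that bundle is $X(\mu)Y=Y(\mu)X$. So $\mu$ is constant. Then $(\nabla_Z\rho)(X,Y)=0$ whenever $X,Y$ lie in the same eigenbundle, and total symmetry gives $\nabla\rho=0$.

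In Lemma~\ref{l:par}, the plane $V_j$ now has curvature $\rho_j$, so $H_j=\rho_j^2$. Then $\rho_1^2+\rho_2^2=0$ and $\rho_1+\rho_2=2\kappa$, whence $\rho_j=\kappa(1\pm\mathrm{i})$. Thus $Q=\kappa(\id+I)$, where $I$ is a parallel self-adjoint complex structure, and $R$ is given by a fixed expression in $g$ and $I$. In particular $\nabla R=0$. The same description applies to $\Sigma^2_\kappa$, and all such pairs $(g,I)$ on $\br^4$ are isomorphic. By Cartan's theorem, our open set is locally isometric to $\Sigma^2_\kappa$.

\smallskip

\underline{Case 2. One of $s_\pm$ vanishes identically and the other is nowhere zero.} Suppose $s_-=0$; the other possibility is treated in the same way. By \eqref{eq:s}, $s_+$ is constant, so $\nabla\phi_+\perp\phi_+$. By \eqref{eq:EW}, the component of the equation $\Div W^+=0$ orthogonal to $\phi_+$ reads $\nabla_{\phi_+Y}\phi_+=0$ for all $Y$. As $\phi_+$ is invertible, it is parallel (compare \cite{Der}).

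Since $\phi_+$ commutes with $Q$, the totally symmetric tensor $\theta=\nabla\rho$ satisfies
\begin{equation*}
\theta(\phi_+X,Y,Z)=-\theta(X,\phi_+Y,Z)=\theta(X,Y,\phi_+Z)=-\theta(\phi_+X,Y,Z).
\end{equation*}
So $\nabla\rho=0$. But $Q_0$ is nonzero and nilpotent, contrary to Lemma~\ref{l:par}.

\smallskip

\underline{Case 3. $s_+=s_-=0$ identically.} Then $\sigma=\kappa$ by \eqref{eq:s}. Write $\phi_\pm=\ell\wedge m_\pm$, where $\ell,m_\pm$ are null, $m_\pm\perp\ell$ and $\<m_+,m_-\>=1$. Then $Q_0=2P$, where $P=\ell\otimes\ell$. By \eqref{eq:EW}, $\hat R-\kappa\id$ is the Kulkarni--Nomizu product $P\cdot A$, where
\begin{equation*}
A=m_+\otimes m_+-m_-\otimes m_-+m_+\otimes m_-+m_-\otimes m_+=(1+\mathrm{i})\,e_1\otimes e_1+(1-\mathrm{i})\,e_2\otimes e_2
\end{equation*}
for a suitable orthonormal frame $e_1,e_2$ of the span of $m_\pm$. The bundle $L=\ell^\perp$ is spanned by $\ell,e_1,e_2$.

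The tensor $P$ is Codazzi. For $X,Y\in L$ and $\<\ell,Z\>=1$ this gives
\begin{equation*}
\<\nabla_X\ell,Y\>=(\nabla_XP)(Y,Z)=(\nabla_ZP)(Y,X)=0.
\end{equation*}
So covariant derivatives along $L$ preserve both $\bc\ell$ and $L$. For $X\in L$ we can therefore write $\nabla_Xe_1\equiv\alpha(X)e_2$ and $\nabla_Xe_2\equiv-\alpha(X)e_1$ modulo $\ell$. Then, on $L$,
\begin{equation*}
\nabla_XA=2\mathrm{i}\,\alpha(X)(e_1\otimes e_2+e_2\otimes e_1).
\end{equation*}
The second Bianchi identity gives $0=d^\nabla(P\cdot A)=-P\cdot d^\nabla A$. Evaluating this on $(Z,X,Y;Z,X')$ with $X,Y,X'\in L$ shows that $\nabla A$ is totally symmetric on $L$. This forces $\alpha(e_1)=\alpha(e_2)=\alpha(\ell)=0$.

Hence $\nabla_Xe_2\in\bc\ell$ for all $X\in L$. As $[e_1,e_2]\in L$, we get $R(e_1,e_2)e_2\in\bc\ell$, and so $R(e_1,e_2,e_2,e_1)=0$. But $\hat R=\kappa\id+P\cdot A$ gives $R(e_1,e_2,e_2,e_1)=\kappa\ne0$, a contradiction.

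\smallskip

So only Case~1 occurs, and the open set where $Q_0^2\ne0$ is nonempty. On that set $Q_0^2=-\kappa^2\id$, so it is also closed, and equals $M$.
\end{proof}

\begin{remark*}
The tensor $\kappa\id+P\cdot A$ of Case~3 can be realised in every signature $(r,s)$ with $r,s\ge2$: take $\ell$ real, and $A$ real with eigenvalues $1\pm\mathrm{i}$ on a Lorentzian plane orthogonal to $\ell$. It is not Einstein, but it satisfies \eqref{eq:star} and the algebraic consequence $R(X,Y)QZ+R(Y,Z)QX+R(Z,X)QY=0$ of the Codazzi equation. So the case left open in Section~\ref{s:intro} cannot be settled from these two pointwise conditions alone.
\end{remark*}

\end{document}
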